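\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\title{The variance of tuples of $k$-free numbers in arithmetic progressions below the square root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{- Introduction}

A theorem of Montgomery--Hooley type evaluates the mean square error of a sequence in arithmetic progressions, the moduli being summed up to some $Q$. Such a formula becomes harder to prove as $Q$ decreases, and the usual methods (the circle method, or a switch to the complementary divisor) need $Q>\sqrt x$. In this paper we pass that point for additive patterns in the $k$-free numbers.

Fix $k\geq2$, $r\geq1$ and integers $0\leq h_1<\dots<h_r$. Let $\mathcal R$ be the set of $n\in\mathbb N$ for which every $n+h_i$ is $k$-free, let $\eta(q,a)$ be the density of $\{n\in\mathcal R: n\equiv a\ (q)\}$, and put
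\[
E_x(q,a)=\sum_{\substack{n\leq x,\ n\in\mathcal R\\ n\equiv a\,(q)}}1-\eta(q,a)x,\qquad V(x,Q)=\sum_{q\leq Q}\sum_{a=1}^qE_x(q,a)^2 .
\]
For $r=1$ Vaughan \cite{V} evaluated $V(x,Q)$ asymptotically, essentially for $Q>x^{k/(2k-1)}$. For twins, upper bounds are due to Br\"udern, Perelli and Wooley \cite{BPW} and to Meng \cite{M}. For general tuples Parry \cite{P} proved that
\begin{equation}\label{parry}
V(x,Q)=Q^2\left(\frac xQ\right)^{1/k}P\big(\log (x/Q)\big)+O\left(Q^2\left(\frac xQ\right)^{\mathfrak c/k+\epsilon}+x^{1+2/(k+1)+\epsilon}\right),
\end{equation}
where $P$ is a polynomial of degree at most $r-1$ and $\mathfrak c<1$ depends on the $r$-th moment of $\zeta$. The last term confines the asymptotic formula to $Q>x^{7/9}$ when $k=2$, to $Q>x^{7/10}$ when $k=3$, and to $Q>\sqrt x$ for every $k$. We know of no later improvement for $r\geq2$. We prove the following.

\begin{theorem}
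Suppose that for each prime $p$ the number $R_p$ of residues represented by the $h_i$ modulo $p^k$ is less than $p^k$. Let $\mathcal W$ be the function defined in \eqref{Wdef}, and put
\[
\vartheta=\begin{cases}7/15&\text{if }k=2,\\ 1/k&\text{if }k\geq3,\end{cases}\qquad\qquad \Delta=\frac3{2k+1}.
\]
(i) For each $\epsilon>0$ there is a $\delta>0$ such that, for $x^{\vartheta+\epsilon}\leq Q\leq x$,
\[
V(x,Q)=Q^2\mathcal W(x/Q)+O\big(Q^2(x/Q)^{1/k}x^{-\delta}\big).
\]
(ii) For all $1\leq Q\leq x$,
\[
V(x,Q)=Q^2\mathcal W(x/Q)+O\Big(x^\epsilon\big(Q^{1-1/k}x^{1/k+\Delta}+xQ^{1/k}+x^{2\Delta}\big)\Big).
\]
(iii) Let $\mathfrak c\in(1/2,1)$ be any number for which
\begin{equation}\label{cc}
\int_{-\infty}^\infty\frac{|\zeta(\mathfrak c+it)|^r\,dt}{(1+|t|)^{3/2+\mathfrak c/k}}<\infty .
\end{equation}
Then $\mathcal W(y)=y^{1/k}P(\log y)+O(y^{\mathfrak c/k})$ for $y\geq1$, where $P$ is a polynomial of degree exactly $r-1$ whose leading coefficient $C$ is positive.
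\end{theorem}

By the convexity bound, \eqref{cc} holds for any $\mathfrak c>\max(1/2,1-1/r)$. So, unconditionally and for every $r$,
\[
V(x,Q)\sim C\,x^{1/k}Q^{2-1/k}\big(\log(x/Q)\big)^{r-1}\qquad\text{when }Q\geq x^{\vartheta+\epsilon}\text{ and }x/Q\to\infty .
\]
The fourth and twelfth moments of $\zeta$ (see \cite[Chapter 7]{T}) allow any $\mathfrak c>1/2$ when $r\leq8+4/k$. The error in (ii) is $O(x^{1+\Delta+\epsilon})$ and $\Delta<2/(k+1)$, so (ii) and (iii) contain \eqref{parry} for all $Q$.

One expects the asymptotic formula to hold for $Q\geq x^\epsilon$, and we do not prove this. Since $V(x,Q)\geq E_x(1,1)^2$, the formula at $Q=x^\theta$ implies
\[
E_x(1,1)\ll x^{(1+(2k-1)\theta)/2k+\epsilon}.
\]
For $r=1$, therefore, any $\theta<1/(2k-1)$ gives a zero-free strip for $\zeta$, and the whole range gives the Riemann Hypothesis. For $k=2$ our exponent $7/15$ corresponds exactly to Reuss's bound $E_x(1,1)\ll x^{3/5+\epsilon}$ for general $r$ \cite[Theorem 2]{R}, so it cannot be lowered for all $r$ without improving that bound. In the single case $(k,r)=(2,1)$, Gorodetsky, Matom\"aki, Radziwi\l\l\ and Rodgers \cite{GMRR} reach the smaller exponent $5/11$, for individual prime moduli. They use the multiplicativity of $\mu^2$, which has no counterpart when $r\geq2$.

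We compare the exponential sum over $\mathcal R$, at each rational point, with a model in which its Fourier components do not interact. This separation of diagonal and off-diagonal terms is modelled on the treatment of small square divisors in \cite{GMRR}, and the model is of the kind used by Hall \cite{H} for short intervals. When $r\geq2$ and $Q<\sqrt x$ a further difficulty appears: the model itself contains Kloosterman sums whose length can be a small power of their modulus. That modulus is a $k$-th power, so we can estimate them by Postnikov's device \cite{Po} of passing to a polynomial phase.

Section 2 bounds the contribution of large $k$-th power divisors. Section 3 introduces the model and the function $\mathcal W$. Section 4 compares the variance with the model, and Section 5 sums the model over the moduli. The theorem is deduced in Section 6.

Implied constants may depend on $k,r,h_1,\dots,h_r,\mathfrak c$ and $\epsilon$, and $\epsilon$ may change from line to line. The letters $d,d'$ denote squarefree numbers, $\tau$ is the divisor function, $t_+=\max(t,0)$, and $\sum'$ runs over reduced residues. We often use the divisor bound and the estimates $\sum_{q\leq Q}(q,m)\leq Q\tau(m)$ and $\sum_{q\leq Q}(q,m)/q\ll\tau(m)\log2Q$. In Sections 2 to 5, $x\geq2$ is an integer and
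\[
1\leq Q\leq2x,\qquad H=(x/Q)^{1/k}.
\]

\section{- Counting large $k$-th power divisors}

The two lemmas of this section are essentially due to Reuss \cite{R}, who builds on Tsang \cite{Ts} and on Heath-Brown's determinant method \cite{HB}. We need upper bounds rather than the asymptotic formula stated there, so we give proofs.

\begin{lemma}\label{pairs}
Fix $h\in\mathbb N$. The number of $n\leq X$ for which there are coprime $d_1,d_2$ with $d_1^k\mid n$, $d_2^k\mid n+h$ and $d_1d_2>X^\Delta$ is $O_h(X^{\Delta+\epsilon})$.
\end{lemma}

\begin{proof}
We may suppose that $X$ is large, $X/2<n\leq X$ and $D_i<d_i\leq2D_i$. Put $y=X^{1/(2k+1)}$, so that $D_1D_2\gg y^3$. As $(d_1d_2)^k>X$, the pair $(d_1,d_2)$ determines $n$. Write $n=d_1^ku_1$, $n+h=d_2^ku_2$, $U_i=X/D_i^k$ and
\[
s=\frac{d_1/D_1}{d_2/D_2},\qquad t=\frac{u_2/U_2}{u_1/U_1}=s^k+O(1/X).
\]
Cut the range of $s$ into $O(y^3)$ intervals of length $1/(By^3)$, where $B$ is a large constant, and fix one of them, with endpoint $s_0$.

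To each solution in this interval attach the vector $(d_1^id_2^{k-1-i}u_j)_{0\leq i<k,\,j=1,2}\in\mathbb Z^{2k}$, and consider the determinant of any $2k$ of these vectors. Remove from the columns the factors $D_1^iD_2^{k-1-i}U_j$, whose product is $X^{2k}(D_1D_2)^{-k}\ll y^{4k^2-k}$. Up to bounded factors the rows become $(s^i,s^it)_{0\leq i<k}$.

Now write $s=s_0+\alpha$ and $t=s^k+\beta$, and expand by multilinearity. We get a bounded combination of determinants having $2k-j$ distinct columns of the shape $\alpha^a$ and $j$ distinct columns of the shape $\beta\alpha^a$, for some $0\leq j\leq k$. Such a determinant is
\[
\ll(By^3)^{-\binom{2k-j}2-\binom j2}y^{-(2k+1)j}\leq B^{-1}y^{-(4k^2-k)},
\]
because
\[
3\binom{2k-j}2+3\binom j2+(2k+1)j-(4k^2-k)=j(j-1)+2(k-j)(k-j-1)\geq0.
\]
The original determinant is an integer, so it vanishes if $B$ is large. Hence there are integral binary forms $F,G$ of degree $k-1$, not both zero and with coefficients $\ll X^{O(1)}$, such that $u_1F(d_1,d_2)=u_2G(d_1,d_2)$ throughout the interval.

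After discarding $O(1)$ solutions and removing a common factor, we may assume that $F,G$ are non-zero coprime forms of the same degree, at most $k-1$. Put $W(T_1,T_2)=T_2^kF-T_1^kG$. At $(d_1,d_2)$ we have
\begin{equation}\label{uW}
u_1W=hG,\qquad u_2W=hF .
\end{equation}
Since $d_1,d_2$ are coprime, the greatest common divisor of $F(d_1,d_2)$ and $G(d_1,d_2)$ divides the resultant of $F$ and $G$ (or $F$ itself, if the forms are constant). So $W(d_1,d_2)$ divides a fixed non-zero integer of size $X^{O(1)}$, and each integral factor of $W$ takes $O(X^\epsilon)$ values.

Suppose that $W$ is not a multiple of a power of a linear form. Then the interval contains $O(X^\epsilon)$ solutions. This is clear if $W$ has two non-proportional linear factors, and it is classical if $W$ has an irreducible quadratic factor. Otherwise we use the theorem of Bombieri and Schmidt \cite{BS}: an irreducible integral binary form of degree $g\geq3$ represents $m\neq0$ primitively in $O(g^{1+\omega(m)})$ ways.

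Suppose instead that $W=\lambda(c_1T_1-c_2T_2)^g$. The forms $T_2^kF$ and $T_1^kG$ have no monomial in common, so $c_1c_2\neq0$ and every monomial of degree $g$ occurs in $W$. This forces $g=2k-1$. Let $A(T_1,T_2)$ be the sum of those terms of $(T_1-T_2)^{2k-1}$ that are divisible by $T_1^k$, so that $A(1,1)=\pm\binom{2k-2}{k-1}\neq0$. If $a_1/a_2$ is $c_1d_1/(c_2d_2)$ in lowest terms, then \eqref{uW} gives
\[
n(a_1-a_2)^{2k-1}=-hA(a_1,a_2),\qquad a_1\neq a_2 .
\]
Reducing modulo $a_1-a_2$ shows that $a_1-a_2$ divides $hA(1,1)$, and then $|a_1|^{2k-1}\ll X$. So all such intervals together supply $O(X^{1/(2k-1)})$ values of $n$, which is acceptable.
\end{proof}

Let $\Omega_p$ be the set of the classes $-h_i$ modulo $p^k$. Let $\Omega_d$ be the set of classes modulo $d^k$ that reduce into $\Omega_p$ for every $p\mid d$, let $R_d=|\Omega_d|\leq r^{\omega(d)}$, and let $f_d$ be the indicator function of the union of these classes. The indicator function of $\mathcal R$ is then
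\[
f=\sum_d\mu(d)f_d .
\]
Put $N_d=\sum_{n\leq x}f_d(n)+xR_dd^{-k}$.

\begin{lemma}\label{tail}
For fixed $A\geq1$ and any $z\geq1/2$,
\[
\sum_{d>z}A^{\omega(d)}N_d\ll x^\epsilon\big(xz^{1-k}+x^\Delta\big).
\]
\end{lemma}

\begin{proof}
Put $y=(x+h_r)^{1/(2k+1)}$. Since $xy^{2-2k}\leq y^3$, we may suppose that $z\leq y^2$. The terms $xR_dd^{-k}$ are acceptable. Let $\xi(n)$ be the product of the primes with $f_p(n)=1$. Then $\xi(n)\ll x^r$ for $n\leq x$, so by the divisor bound it is enough to count the $n\leq x$ with $\xi(n)>z$. Those for which $\xi(n)$ has a divisor in $(z,y^3]$ number at most
\[
\sum_{z<d\leq y^3}R_d(xd^{-k}+1)\ll x^\epsilon(xz^{1-k}+y^3).
\]
For any other $n$, let $p_1>p_2>\cdots$ be the prime factors of $\xi(n)$. We have $p_1^k\leq y^{2k+1}$, so $p_1\leq y^3$ and hence $p_1\leq z$. Let $j\geq2$ be least with $p_1\cdots p_j>z$. This product exceeds $y^3$, so $p_j>y$. Thus $p_1p_2>y^2\geq z$, which means that $j=2$ and $p_1p_2>y^3$. As $(p_1p_2)^k>x+h_r$, the powers $p_1^k$ and $p_2^k$ divide different numbers $n+h_i$, and Lemma \ref{pairs} applies.
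\end{proof}

Let $\eta_d(q,a)$ be the density of the $n\equiv a\ (q)$ with $f_d(n)=1$, and put
\[
E^{(d)}(q,a)=\sum_{n\leq x,\ n\equiv a\,(q)}f_d(n)-x\eta_d(q,a).
\]
Then
\begin{equation}\label{triv}
\eta_d(q,a)\leq\frac{R_d(q,d^k)}{qd^k},\qquad|E^{(d)}(q,a)|\leq R_d,\qquad\sum_{a=1}^q|E^{(d)}(q,a)|\leq N_d .
\end{equation}
Splitting at $d=x^{1/k}$ and using Lemma \ref{tail}, we get
\begin{equation}\label{count}
\sum_d3^{\omega(d)}|E^{(d)}(q,a)|\ll x^{\Delta+\epsilon}.
\end{equation}
In particular $\eta=\sum_d\mu(d)\eta_d$ and $E_x=\sum_d\mu(d)E^{(d)}$.

\section{- Gauss sums and the main term}

For a periodic function $g$ and $\gamma\in\mathbb Q$, let $\hat g(\gamma)$ be the mean value of $g(n)e(n\gamma)$. If $g$ is the indicator function of the class $\nu$ modulo $m$, then $\hat g(\gamma)$ is $e(\nu\gamma)/m$ when $m\gamma\in\mathbb Z$ and is zero otherwise. We put $\hat f=\sum_d\mu(d)\hat f_d$; up to normalisation this is the Gauss sum of \cite{P}. With $I(\beta)=\int_{1/2}^{x+1/2}e(\beta t)\,dt$, define for $\alpha\in\mathbb Q$
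\[
S_g(\alpha)=\sum_{n\leq x}g(n)e(n\alpha)-x\hat g(\alpha),\qquad
D_{g,g'}(\alpha)=\sum_{\gamma\in\mathbb Q\setminus\{\alpha\}}\hat g(\gamma)\overline{\hat g'(\gamma)}\,|I(\alpha-\gamma)|^2,
\]
\[
v_q(g,g')=\frac1q\sum_{b=1}^qS_g(b/q)\overline{S_{g'}(b/q)},\qquad w_q(g,g')=\frac1q\sum_{b=1}^qD_{g,g'}(b/q).
\]
These expressions may be expanded bilinearly when $g$ or $g'$ is $f$, all series converging absolutely because $\sum_{d,d'}R_dR_{d'}[d,d']^{-k}<\infty$. By orthogonality $V(x,Q)=\sum_{q\leq Q}v_q(f,f)$. Our model for it is
\[
M(x,Q)=\sum_{q\leq Q}w_q(f,f).
\]
For $m,q\in\mathbb N$, $h\in\mathbb Z$ and $y\geq0$ put
\[
\Psi_{m,h}(y,q)=\sum_{\substack{l\in\mathbb Z\\ ql\equiv h\,(m)}}(y-|l|)_+-y^2\,\frac{(q,m)}m\,\mathbf 1_{(q,m)\mid h},
\]
and let $\Psi^*_{m,h}(y)$ be the mean of this over $q$ modulo $m$.

\begin{lemma}\label{psi}
(i) We have $|\Psi_{m,h}(y,q)|\leq\min(y,m)$. As a function of $y$ it is Lipschitz with constant $1$, and
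\begin{equation}\label{fourier}
\Psi_{m,h}(y,q)=\frac m{\pi^2}\sum_{j\neq0}\frac{\sin^2(\pi jy/m)}{j^2}\chi_j(q),\qquad\chi_j(q)=\sum_{\substack{l\bmod m\\ ql\equiv h\,(m)}}e(jl/m).
\end{equation}
(ii) If $g,g'$ are the indicator functions of the classes $\nu$ modulo $m$ and $\nu'$ modulo $m'$, then
\[
w_q(g,g')=\frac q{[m,m']}\Psi_{(m,m'),\nu-\nu'}(x/q,q).
\]
In particular $|w_q(g,g')|\leq x/[m,m']$.

\noindent(iii) Put $\varrho_d=d^{-k}\prod_{p\nmid d}(1-2R_pp^{-k})$, so that $|\varrho_d|\leq d^{-k}$. Then
\[
w_q(f,f)=q\sum_d\varrho_d\sum_{\nu,\nu'\in\Omega_d}\Psi_{d^k,\nu-\nu'}(x/q,q),\qquad M(x,Q)\ll Q^2Hx^\epsilon .
\]
\end{lemma}

\begin{proof}
(i) Formula \eqref{fourier} is Poisson summation. If $ql\equiv h\ (m)$ is soluble, its solutions form one class modulo $m_1=m/(q,m)$, and Poisson summation over that class gives $|\Psi|\leq m_1/3$. The derivative in $y$ is the number of $l$ in the class with $|l|<y$, minus $2y/m_1$, so it lies in $[-1,1]$. Finally $\Psi$ vanishes at $y=0$.

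(ii) The function $|I|^2$ is the Fourier transform of $(x-|t|)_+$, so
\[
\sum_{b\in\mathbb Z}|I(b/q-\gamma)|^2=q\sum_{l\in\mathbb Z}(x-q|l|)_+e(-ql\gamma).
\]
With $m_0=(m,m')$ it follows that
\[
w_q(g,g')=\frac1{mm'}\sum_{\gamma\in m_0^{-1}\mathbb Z/\mathbb Z}e\big((\nu-\nu')\gamma\big)\Big(\sum_l(x-q|l|)_+e(-ql\gamma)-\frac{x^2}q\mathbf 1_{q\gamma\in\mathbb Z}\Big).
\]
Summing over $\gamma$ gives the claim.

(iii) Apply (ii) to the classes making up $f_{da}$ and $f_{da'}$, where $d,a,a'$ are squarefree and coprime in pairs. The sum of $\mu(aa')R_aR_{a'}(daa')^{-k}$ over $a,a'$ is $\varrho_d$, which gives the identity. By (i), $M(x,Q)\ll\sum_dR_d^2\min(Q^2,Qxd^{-k})\ll Q^2Hx^\epsilon$.
\end{proof}

Define $\kappa(s)=\prod_p\kappa_p(t_p)$ for $s=\prod_pp^{t_p}$, where $\kappa_p(0)=(1-R_pp^{-k})^2$, $\kappa_p(t)=0$ for $t>k$, and
\[
\kappa_p(t)=p^{-2k}\sideset{}{'}\sum_{b\bmod p^t}\Big|\sum_{\nu\in\Omega_p}e(b\nu/p^t)\Big|^2\qquad(1\leq t\leq k).
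\]
Then $\kappa(s)\geq0$ and $\sum_s\kappa(s)<\infty$. With $B(u)=\{u\}(1-\{u\})$, our main term is
\begin{equation}\label{Wdef}
\mathcal W(y)=\sum_{s=1}^\infty s\kappa(s)\int_0^1tB\Big(\frac y{st}\Big)\,dt .
\end{equation}
Since $B$ is Lipschitz, so is $\mathcal W$.

\begin{lemma}\label{W}
(i) We have
\[
Q^2\mathcal W(x/Q)=\sum_d\varrho_d\sum_{\nu,\nu'\in\Omega_d}\int_0^Qt\,\Psi^*_{d^k,\nu-\nu'}(x/t)\,dt .
\]
(ii) Part (iii) of the theorem holds.
\end{lemma}

\begin{proof}
(i) As above,
\[
\Psi_{m,h}(y,q)=\frac1m\sum_{\gamma\in m^{-1}\mathbb Z/\mathbb Z}e(h\gamma)\Big(\sum_l(y-|l|)_+e(-ql\gamma)-y^2\mathbf 1_{q\gamma\in\mathbb Z}\Big).
\]
If $\gamma$ has denominator $s$, the mean of the bracket over $q$ is $\sum_{s\mid l}(y-|l|)_+-y^2/s=sB(y/s)$. Hence $\Psi^*_{m,h}(y)=m^{-1}\sum_{s\mid m}c_s(h)\,sB(y/s)$, where $c_s$ is Ramanujan's sum. It remains to note that
\[
\sum_{d:\ s\mid d^k}\varrho_dd^{-k}\sum_{\nu,\nu'\in\Omega_d}c_s(\nu-\nu')=\kappa(s),
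\]
as one sees by comparing Euler factors.

(ii) Write $w=\sigma+iu$ and $Z_p(w)=\sum_t\kappa_p(t)p^{t(1-w)}$. For $p>h_r$ the $h_i$ are distinct modulo $p$, so $\kappa_p(k)=r\phi(p^k)p^{-2k}$. For $1\leq t<k$ we have $\kappa_p(t)\ll p^{t-2k}$. Therefore
\[
Z_p(w)=1+rp^{-kw}+O(p^{-2}+p^{-1-k\sigma})\qquad(0\leq\sigma\leq1).
\]
So $\mathcal F(w)=\prod_p(1-p^{-kw})^rZ_p(w)$ is holomorphic and bounded for $1/2k+\epsilon\leq\sigma\leq1$. Also $\mathcal F(1/k)>0$, since every factor is positive there.

An integration by parts and \cite[(2.1.6)]{T} give $\int_0^\infty B(y)y^{-w-1}dy=2\zeta(w-1)/(w(w-1))$ for $0<\sigma<1$. Hence, for $1/k<\sigma<1$,
\[
\int_0^\infty\mathcal W(y)y^{-w-1}\,dy=\frac{2\zeta(w-1)\zeta(kw)^r\mathcal F(w)}{w(w-1)(2-w)} .
\]
By the functional equation the right side is $\ll|\zeta(kw)|^r(1+|u|)^{-3/2-\sigma}$ on each line with $\mathfrak c/k\leq\sigma<1$. We apply Mellin inversion and move the line to $\sigma=\mathfrak c/k$, where the integral converges absolutely by \eqref{cc} and is $O(y^{\mathfrak c/k})$. (To justify the move, insert a factor $\exp(\lambda w^2)$ and let $\lambda\downarrow0$.) The only pole crossed is at $w=1/k$. It has order exactly $r$, and its residue is $y^{1/k}P(\log y)$ with leading coefficient
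\[
C=-\frac{2k^{3-r}\zeta(1/k-1)\mathcal F(1/k)}{(r-1)!\,(k-1)(2k-1)}>0 .\qedhere
\]
\end{proof}

\section{- The exponential sum at rational points}

The following lemma is where the average over the moduli is used. Its bound does not grow with the size of $m$ and $m'$.

\begin{lemma}\label{off}
Let $g,g'$ be the indicator functions of residue classes to moduli $m,m'\leq x^k$. For $1\leq Z\leq2x$,
\[
\sum_{q\leq Z}\frac1q\sum_{b=1}^q\Big|S_g(b/q)\overline{S_{g'}(b/q)}-D_{g,g'}(b/q)\Big|\ll Zx^\epsilon .
\]
\end{lemma}

\begin{proof}
Put $\alpha=b/q$ and $L=x^2$, and let $\nu$ be the class of $g$. By Poisson summation
\[
S_g(\alpha)=\sum_{\substack{\gamma\in m^{-1}\mathbb Z\\ 0<|\gamma-\alpha|\leq L}}\hat g(\gamma)I(\alpha-\gamma)+O(1/L).
\]
Here the term $\gamma=\alpha$ has cancelled $x\hat g(\alpha)$. The tails are bounded by partial summation, using that $(\nu-\frac12)/m$ and $(\nu-x-\frac12)/m$ are at distance at least $1/2m$ from the integers.

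Multiply this by the conjugate of the corresponding formula for $g'$. Since $|S_g|,|S_{g'}|\leq2x$, the truncation costs $O(x/L)$. The terms with $\gamma=\gamma'$ give $D_{g,g'}(\alpha)+O(1/L)$. In the other terms write
\[
\alpha-\gamma=\frac\ell{qm},\qquad\alpha-\gamma'=\frac{\ell'}{qm'} .
\]
Then $\ell,\ell'$ are non-zero integers of size $x^{O(1)}$, with $\ell m'\neq\ell'm$ and
\begin{equation}\label{cong}
\ell\equiv bm,\qquad\ell'\equiv bm'\pmod q .
\end{equation}
As $|I(\beta)|\leq1/|\beta|$, the term has absolute value at most $q^2/|\ell\ell'|$.

If \eqref{cong} is soluble in $b$, then $q\mid\ell m'-\ell'm$ and $(q,m,m')\mid(\ell,\ell')$, and there are $(q,m,m')$ solutions modulo $q$. So the total contribution of these terms is at most
\[
\sum_{\substack{0<|\ell|,|\ell'|\leq x^{O(1)}\\ \ell m'\neq\ell'm}}\frac{(\ell,\ell')}{|\ell\ell'|}\sum_{\substack{q\leq Z\\ q\mid\ell m'-\ell'm}}q\ll Zx^\epsilon .\qedhere
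\]
\end{proof}

We now compare $V$ with $M$ in two ways, the first suited to small $Q$ and the second to large $Q$.

\begin{lemma}\label{small}
Put
\[
U=x^{2\Delta}+Qx^{2/(k+1)}+\begin{cases}0&\text{if }k=2,\\ Q^{1-1/k}x^{2/k}&\text{if }k\geq3.\end{cases}
\]
Then
\[
\sum_{q\leq Q}|v_q(f,f)-w_q(f,f)|\ll x^\epsilon\big(U+(Q^2HU)^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Write $T_g=D_{g,g}^{1/2}$, which at each $\alpha$ is a seminorm in $g$. For a function $u$ on $\mathbb Q/\mathbb Z$ and $1\leq Z\leq Q$ put
\[
\|u\|_Z^2=\frac1Z\sum_{Z/2<s\leq Z}\ \sideset{}{'}\sum_{b\bmod s}|u(b/s)|^2\leq\sum_{q\leq Z}\frac1q\sum_{b=1}^q|u(b/q)|^2 .
\]
We claim that
\begin{equation}\label{claim}
\big\|\,|S_f|-T_f\big\|_Z^2\ll x^\epsilon U .
\end{equation}
Granting this, we reduce the fractions $b/q$ to lowest terms and sum over $Z=Q,Q/2,\dots$ to get
\[
\sum_{q\leq Q}\frac1q\sum_{b=1}^q\big(|S_f(b/q)|-T_f(b/q)\big)^2\ll x^\epsilon U .
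\]
The lemma then follows from $|a^2-b^2|\leq(a-b)^2+2b|a-b|$, the Cauchy--Schwarz inequality and the bound for $M$ in Lemma \ref{psi} (iii).

To prove \eqref{claim}, take a parameter $1\leq z\leq x$ and put
\[
g=\sum_{d\leq z}\mu(d)f_d,\qquad g'=f-g,\qquad N=xz^{1-k}+x^\Delta .
\]
We have $\big||S_f|-T_f\big|\leq\big||S_g|-T_g\big|+T_{g'}+|S_{g'}|$, and we treat the three terms in turn.

The function $g$ is a signed sum of $O(zx^\epsilon)$ residue classes, and $(a-b)^2\leq|a^2-b^2|$ for $a,b\geq0$. So Lemma \ref{off} gives
\[
\big\|\,|S_g|-T_g\big\|_Z^2\ll x^\epsilon Zz^2 .
\]

Next, by Lemma \ref{psi} (ii),
\[
\|T_{g'}\|_Z^2\leq Zx\sum_{d,d'>z}\frac{R_dR_{d'}}{[d,d']^k}\ll x^\epsilon ZN .
\]

Finally write $S_{g'}=\Sigma-x\hat g'$, where $\Sigma(\alpha)=\sum_{n\leq x}g'(n)e(n\alpha)$. We have $g'(n)\ll x^\epsilon$ for $n\leq x$, and $\sum_{n\leq x}|g'(n)|\ll x^\epsilon N$ by Lemma \ref{tail}. Orthogonality and the divisor bound give
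\[
\|\Sigma\|_Z^2\leq\sum_{q\leq Z}\sum_{\substack{n,n'\leq x\\ n\equiv n'\,(q)}}|g'(n)g'(n')|\ll x^\epsilon(ZN+N^2),
\]
while the large sieve gives $\|\Sigma\|_Z^2\ll x^\epsilon(Z+x/Z)N$. Also $|\hat g'(\alpha)|$ is at most the sum of $R_dd^{-k}$ over the $d>z$ with $d^k\alpha\in\mathbb Z$. Squaring, and counting the $\alpha$ in two ways, we get
\[
\|x\hat g'\|_Z^2\leq x^2\sum_{d,d'>z}\frac{R_dR_{d'}}{(dd')^k}\min\Big(\sum_{q\leq Z}\frac{(q,d^k)}q,\ \frac{(d,d')^k}Z\Big)\ll x^\epsilon\min\Big(N^2,\frac{xN}Z\Big).
\]
Altogether
\begin{equation}\label{opt}
\big\|\,|S_f|-T_f\big\|_Z^2\ll x^\epsilon\Big(Zz^2+ZN+\min\big(N^2,xN/Z\big)\Big).
\end{equation}

Choose $z=\max\big((x^2/Z)^{1/2k},x^{1/(k+1)}\big)$ and take $N^2$ in the minimum. Then \eqref{opt} is
\[
\ll x^\epsilon\big(Z^{1-1/k}x^{2/k}+Zx^{2/(k+1)}+x^{2\Delta}\big).
\]
This proves \eqref{claim} when $k\geq3$, and also when $k=2$ and $Z\leq x^{2/5}$. When $k=2$ and $Z>x^{2/5}$, choose $z=\max\big((x/Z)^{2/3},x^{1/3}\big)$ and take $xN/Z$ in the minimum. Then \eqref{opt} is
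\[
\ll x^\epsilon\big(x^{4/3}Z^{-1/3}+Zx^{2/3}+x^{8/5}Z^{-1}\big)\ll x^\epsilon\big(x^{6/5}+Qx^{2/3}\big),
\]
as required.
\end{proof}

\begin{lemma}\label{large}
We have $V(x,Q)-M(x,Q)\ll x^\epsilon\big(QHx^\Delta+x^{2\Delta}+x\big)$.
\end{lemma}

\begin{proof}
The left side is $\sum_{d,d'}\mu(d)\mu(d')\mathcal E(d,d')$, where
\[
\mathcal E(d,d')=\sum_{q\leq Q}\big(v_q(f_d,f_{d'})-w_q(f_d,f_{d'})\big),\qquad v_q(f_d,f_{d'})=\sum_{a=1}^qE^{(d)}(q,a)E^{(d')}(q,a).
\]
We use three estimates:
\begin{align}
\mathcal E(d,d')&\ll Qx^\epsilon\qquad(d,d'\leq x),\label{a}\\
\mathcal E(d,d')&\ll QN_dR_{d'},\label{b}\\
\mathcal E(d,d')&=\lfloor Q\rfloor E^{([d,d'])}(1,1)+O\Big(x^\epsilon\tau(d^k)\tau(d'^k)\Big(N_dN_{d'}+\frac{xR_dR_{d'}}{[d,d']^k}\Big)\Big).\label{c}
\end{align}
The first comes from Lemma \ref{off}, and the second from \eqref{triv} and Lemma \ref{psi} (ii).

For the third, multiply out $E^{(d)}E^{(d')}$. The terms $n=n'$ give $\sum_{n\leq x}f_{[d,d']}(n)$ for each $q$. The terms $n\neq n'$ are acceptable by the divisor bound, and those involving $\eta_d$ or $\eta_{d'}$ are acceptable by \eqref{triv}. Now write out $w_q$ using Lemma \ref{psi} (ii) and the definition of $\Psi$, with $m_0=(d,d')^k$. The terms $l=0$ give $xR_{[d,d']}[d,d']^{-k}$ for each $q$. The terms $l\neq0$ are acceptable because
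\[
\sum_{q\leq Q}\sum_{\substack{l\neq0\\ ql\equiv h\,(m_0)}}(x-q|l|)_+\ll x^{1+\epsilon}(x/m_0+1).
\]
The remaining terms contribute $\ll x^2R_dR_{d'}(dd')^{-k}\tau(m_0)\log2Q$. This proves \eqref{c}.

By symmetry we may take $d\geq d'$. Put $z=x^{1/k}$, so that $z\leq x^\Delta$. The pairs with $d\leq z$ and $dd'\leq zH$ contribute $\ll QzHx^\epsilon$ by \eqref{a}. Those with $d>z$ and $d'\leq H$ contribute $\ll QHx^{\Delta+\epsilon}$ by \eqref{b} and Lemma \ref{tail}.

For the other pairs we use \eqref{c}. Its first term contributes $\ll Qx^{\Delta+\epsilon}$ by \eqref{count}, and its last term contributes $\ll x^{1+\epsilon}$. It remains to sum $N_dN_{d'}$, with the divisor weights. If $d\leq z$ then $N_d\ll xR_dd^{-k}$, and likewise for $d'$, so the pairs with $d\leq z$ and $dd'>zH$ give
\[
\ll x^{2+\epsilon}(zH)^{1-k}=QzHx^\epsilon .
\]
By Lemma \ref{tail}, the pairs with $d>z$ and $d'>H$ give
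\[
\ll x^{\Delta+\epsilon}(xH^{1-k}+x^\Delta)=x^\epsilon(QHx^\Delta+x^{2\Delta}).\qedhere
\]
\end{proof}

\section{- Estimation of a Kloosterman sum}

By Lemmas \ref{psi} (iii) and \ref{W} (i), it remains to replace a sum over $q$ by an integral. The moduli $d^k$ that matter have size about $x/Q$, so for $Q<\sqrt x$ the variable $q$ does not cover a full period.

Throughout this section $m=d^k$ and $h=\nu-\nu'$ with $\nu,\nu'\in\Omega_d$. We let $\chi_j$ be as in \eqref{fourier}, write $\chi_j^*$ for its mean value, and put $K=2^{k-2}$.

\begin{lemma}\label{kloos}
For $j\neq0$, $d\leq Q$ and $0\leq t\leq Q$,
\[
\sum_{q\leq t}\chi_j(q)-t\chi_j^*\ll|j|^{2k}Q^{1+\epsilon}\Big(\frac dQ+Q^{-1/2k}\Big)^{1/K}.
\]
\end{lemma}

\begin{proof}
Let $d_0$ be the product of the primes $p\mid d$ with $p\mid j$ or $p\leq h_r$, so that $d_0\ll|j|$. For any other $p\mid d$, the number $h$ is congruent modulo $p^k$ to a difference of two of the $h_i$, so either $p\nmid h$ or $p^k\mid h$. Let $d_1$ and $d_2$ be the products of the primes of these two kinds, respectively. By the Chinese Remainder Theorem
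\[
\chi_j(q)=A(q)\,\mathbf 1_{(q,d_1d_2)=1}\,e\big(c\bar q/d_1^k\big),
\]
where $(c,d_1)=1$, $\bar q$ is the inverse of $q$ modulo $d_1^k$, and $A$ has period $d_0^k$ and satisfies $|A|\leq d_0^k$.

Suppose first that $d_1\leq Q^{1/2k}$. We remove the condition $(q,d_2)=1$ by M\"obius inversion and use periodicity modulo $(d_0d_1)^k$. This bounds the left side by $O(\tau(d)d_0^{2k}Q^{1/2})$, which suffices.

Suppose now that $d_1>Q^{1/2k}$. Then $\chi_j^*=0$, because Ramanujan's sum $c_{d_1^k}(c)$ equals $\mu(d_1^k)=0$. Put $u=d_0^kd_1d_2$ and $Y=Q/u$. If $Y<1$ the trivial bound $d_0^kQ$ suffices, so assume $Y\geq1$. Write $q=q_0+un$ with $1\leq q_0\leq u$. The factor $A(q)\mathbf 1_{(q,d_1d_2)=1}$ depends only on $q_0$, and when $(q_0,d_1)=1$ we have
\[
\bar q\equiv\sum_{i=0}^{k-1}(-un)^i\bar q_0^{\,i+1}\pmod{d_1^k}.
\]
So the sum $T(q_0)$ of $e(c\bar q/d_1^k)$ over $n$ is a Weyl sum of degree $k-1$ and length $O(Y)$. Its leading coefficient is $c'\bar q_0^{\,k}/d_1$, where $c'$ is coprime to $d_1$ and independent of $q_0$. Weyl differencing (see the proof of \cite[Lemma 2.4]{VHL}) gives
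\[
|T(q_0)|^K\ll Y^{K-1}+Y^{K-k+1+\epsilon}\sum_{1\leq a\ll Y^{k-2}}\min\big(Y,\|ac'\bar q_0^{\,k}/d_1\|^{-1}\big),
\]
where $\|\cdot\|$ is the distance to the nearest integer.

As $q_0$ varies, $c'\bar q_0^{\,k}$ takes each value modulo $d_1$ at most $k^{\omega(d_1)}u/d_1$ times. Moreover
\[
\frac1{d_1}\sum_{b\bmod d_1}\min\big(Y,\|ab/d_1\|^{-1}\big)\ll\frac{Y(a,d_1)}{d_1}+\log2d_1 .
\]
Hence $u^{-1}\sum_{q_0}|T(q_0)|^K\ll Q^\epsilon Y^K(1/Y+1/d_1)$. By H\"older's inequality
\[
\sum_{q\leq t}\chi_j(q)\ll d_0^kQ^{1+\epsilon}\Big(\frac uQ+\frac1{d_1}\Big)^{1/K},
\]
and the lemma follows since $u\leq d_0^kd$.
\end{proof}

\begin{lemma}\label{model}
(i) We have $M(x,Q)=Q^2\mathcal W(x/Q)+O(x^{1+\epsilon}Q^{1/k})$.

\noindent(ii) There is a $\lambda=\lambda(k)>0$ such that, for $Q\geq x^{2/(2k+1)}$,
\[
M(x,Q)=Q^2\mathcal W(x/Q)+O(Q^2Hx^{-\lambda+\epsilon}).
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{psi} (iii) and \ref{W} (i), the error is $\ll\sum_dR_d^2d^{-k}J(d)$, where
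\[
J(d)=\max_h\Big|\sum_{q\leq Q}q\Psi_{m,h}(x/q,q)-\int_0^Qt\,\Psi^*_{m,h}(x/t)\,dt\Big| .
\]
By Lemma \ref{psi} (i),
\begin{equation}\label{Jtriv}
J(d)\ll\min(Qx,Q^2m).
\end{equation}

(i) For each class $a$ modulo $m$, the function $t\Psi_{m,h}(x/t,a)$ is bounded by $x$ and has derivative $O(x/t)$. Partial summation in each class gives $J(d)\ll mx\log2Q$. We use this for $d\leq Q^{1/k}$, and \eqref{Jtriv} for larger $d$.

(ii) Put $\sigma=1/(2k(2k+1)K)$ and $\lambda=\sigma/(5k+2)$. By \eqref{Jtriv}, the $d$ outside $(Hx^{-\lambda},Hx^\lambda]$ contribute $O(Q^2Hx^{-\lambda+\epsilon})$. So let $d$ lie in this interval, which implies $x/m\leq Qx^{k\lambda}$. By hypothesis, both $H/Q$ and $Q^{-1/2k}$ are at most $x^{-1/(k(2k+1))}$. Hence $d\leq Q$, and the bound in Lemma \ref{kloos} is $\ll|j|^{2k}Qx^{-\sigma+\epsilon}$.

Now insert \eqref{fourier} into $J(d)$. Since $|\chi_j(q)|\leq(q,m)$ and $|\chi_j^*|\leq\tau(m)$, the terms with $|j|>x^{2\lambda}$ contribute $\ll mQ^2x^{-2\lambda+\epsilon}$. The function $\varphi_j(t)=t\sin^2(\pi jx/(tm))$ satisfies $|\varphi_j(t)|\leq t$ and $\varphi_j'(t)\ll1+|j|x/(tm)$. So partial summation on $[1,Q]$ gives
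\[
\sum_{q\leq Q}\varphi_j(q)\chi_j(q)-\chi_j^*\int_0^Q\varphi_j(t)\,dt\ll|j|^{2k+1}Q^2x^{k\lambda-\sigma+\epsilon}.
\]
Multiplying by $m/j^2$ and summing over $0<|j|\leq x^{2\lambda}$, we get
\[
\ll mQ^2x^{5k\lambda-\sigma+\epsilon}=mQ^2x^{-2\lambda+\epsilon}.
\]
Thus $J(d)\ll d^kQ^2x^{-2\lambda+\epsilon}$, and summing over $d\leq Hx^\lambda$ completes the proof.
\end{proof}

\section{- Proof of theorem}

Part (iii) is Lemma \ref{W} (ii). For the other parts, suppose first that $x\geq2$ is an integer and $Q\leq2x$. Part (ii) then follows from Lemmas \ref{large} and \ref{model} (i).

For part (i), let $Q\geq x^{\vartheta+\epsilon}$. The three terms of $U$ in Lemma \ref{small}, divided by $Q^2H$, are
\[
\Big(\frac{x^{(4k-1)/(4k^2-1)}}Q\Big)^{2-1/k},\qquad\Big(\frac{x^{1/(k+1)}}Q\Big)^{1-1/k},\qquad\frac{x^{1/k}}Q,
\]
the last being absent when $k=2$. The exponent $(4k-1)/(4k^2-1)$ equals $7/15$ when $k=2$ and is always less than $1/k$. So each ratio that is present is at most $x^{-\epsilon/2}$. Lemma \ref{small}, applied with a smaller $\epsilon$, now gives
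\[
V(x,Q)=M(x,Q)+O(Q^2Hx^{-\epsilon/5}).
\]
Since $\vartheta>2/(2k+1)$, Lemma \ref{model} (ii) applies, and part (i) follows with $\delta=\min(\epsilon/5,\lambda/2)$.

Finally let $x$ be real and $Q\leq x$. The case $x<2$ is trivial. Otherwise, replacing $x$ by $\lfloor x\rfloor$ changes each $E_x(q,a)$ by at most $1/q$, and so changes $V(x,Q)^{1/2}$ by $O(\sqrt{\log2Q})$. It changes $Q^2\mathcal W(x/Q)$ by $O(Q)$, as $\mathcal W$ is Lipschitz. We always have $V(\lfloor x\rfloor,Q)\ll x^{2+\epsilon}$, and in the range of part (i) we have shown that $V(\lfloor x\rfloor,Q)\ll Q^2Hx^\epsilon$. Both changes are therefore absorbed by the stated error terms, after decreasing $\delta$ if necessary. \qed

\end{document}
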